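\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{ques}[prop]{Question}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{The toroidal realization problem for large slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motegi asked whether there is a universal bound on the number of JSJ pieces of a manifold obtained by surgery on a hyperbolic knot in $S^3$. We study $p/q$--surgeries on knots of genus $g$ with $|p|\ge 2g$. This range contains every L-space slope other than $\pm(2g-1)$. We prove that such a surgery has at most $36$ hyperbolic pieces, and at most $36$ pieces in all if it is a graph manifold. No assumption is made on how often the dual knot meets the tori. The results hold for irreducible surgeries on knots in any homology sphere, where the threshold $2g$ is sharp.
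\end{abstract}

\maketitle

\section{Introduction}

A realization problem asks which members of a given class of three-manifolds are surgeries on knots in $S^3$. For spherical manifolds it has been solved. Greene \cite{Gr13} treated lens spaces, and Gu \cite{Gu} the tetrahedral, octahedral and icosahedral types. Prism manifolds were treated by Ballinger, Hsu, Mackey, Ni, Ochse and Vafaee \cite{P1} and in the sequels \cite{P2,P3}.

A spherical manifold is the boundary of a plumbing along a tree with at most one branch vertex. For general plumbings, a question precedes any attempt at a list: how complicated can the tree be? Surgeries on iterated torus knots have arbitrarily many pieces in their JSJ decompositions, so one restricts to hyperbolic knots.

\begin{ques}[Motegi, see \cite{ARR,ET}]\label{ques}
Is there a universal bound on the number of JSJ pieces of a manifold obtained by surgery on a hyperbolic knot in $S^3$?
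\end{ques}

For non-integral slopes the answer is yes, by the classification of Gordon and Luecke \cite{GL04}. For integral slopes, universal bounds are known for tori that meet the dual knot once or twice. Tsutsumi \cite{Ts} showed that a hyperbolic knot bounds at most seven disjoint non-parallel Seifert surfaces of genus one. Aranda, Ram\'irez-Losada and Rodr\'iguez-Viorato \cite{ARR} showed that its exterior contains at most six nested non-parallel essential twice-punctured tori. In general, however, the number of punctures is unbounded \cite{Te}. In the other direction, Eudave-Mu\~noz and Teragaito \cite{ET} found hyperbolic knots with graph manifold surgeries containing five disjoint non-parallel essential tori.

Our main result allows any number of punctures.

\begin{theorem}\label{thm:main}
Let $K$ be a hyperbolic knot of genus $g$ in an integer homology sphere, and let $Y$ be the result of $p/q$--surgery on $K$, where $|p|\ge 2g$. Suppose that $Y$ is irreducible. Then one of the following holds.
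\begin{enumerate}
\item $Y$ has at most $36$ JSJ pieces.
\item $Y$ has a hyperbolic piece $Z$ such that every component of $Y\setminus Z$ has at most $9$ pieces, and all but at most three of these components are graph manifolds.
\end{enumerate}
In particular, $Y$ has at most $36$ hyperbolic pieces, and its JSJ tree has diameter at most $35$. If $Y$ is a graph manifold, it has at most $36$ pieces.
\end{theorem}

For knots in $S^3$ the irreducibility of $Y$ is automatic: a reducing slope of a hyperbolic knot is an integer \cite{GL87} of absolute value at most $2g-1$ \cite{MS}.

An L-space slope of a knot in $S^3$ satisfies $|p/q|\ge 2g-1$ \cite{OS}, so Theorem~\ref{thm:main} covers every L-space slope except $\pm(2g-1)$. In the setting where changemaker lattices are used, the condition on the slope can be dropped.

\begin{cor}\label{cor:definite}
Let $Y$ be an L-space that bounds a smooth negative definite four-manifold with torsion-free first homology. If $Y$ is a positive surgery on a hyperbolic knot in $S^3$, then the conclusions of Theorem~\ref{thm:main} hold. In particular, the link of a rational surface singularity with more than $36$ JSJ pieces is not a positive surgery on a hyperbolic knot in $S^3$.
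\end{cor}

We have not tried to optimize the constant $36$. The range of slopes, on the other hand, is best possible in the stated generality.

\begin{prop}\label{prop:sharp}
There are hyperbolic knots of genus one in integer homology spheres whose surgeries of slope $\pm1=\pm(2g-1)$ are graph manifolds with arbitrarily many JSJ pieces.
\end{prop}

The proof of Theorem~\ref{thm:main} intersects an essential torus $T\subset Y$ with a Seifert surface of $K$. Apart from two exceptional configurations, we find tori on \emph{both} sides of $T$ that meet the dual knot fewer times than $T$ does. They are separated from $T$ by submanifolds of Heegaard genus at most three. Hence a torus with many pieces on each side cannot minimize the intersection number.

The reduction on the first side is classical. It comes from a Scharlemann cycle \cite{CGLS,Sc}, and the inequality $|p|\ge 2g$ is known to produce one \cite{HM,GT,MS}. We obtain it from a count of ascents, in the spirit of Duncan and Howie \cite{DH}. The reduction on the second side comes from a pair of two-cornered faces. Such faces were used by Hoffman \cite{Ho} and by Lee, Oh and Teragaito \cite{LOT} in the study of reducible fillings. The main new step is Proposition~\ref{prop:tri}, which produces a non-parallel pair for a torus, however many labels carry Scharlemann cycles. In the language of Calegari and Gordon \cite{CG}, our hypothesis says that the dual knot has rational genus less than $1/2$. Their structure theory applies below $1/402$.

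\subsection{The remaining cases}

Theorem~\ref{thm:main} is not a complete answer to Question~\ref{ques}. It says nothing about slopes with $|p|\le 2g-1$, where by Proposition~\ref{prop:sharp} any proof must use more about $S^3$ than its homology. We also do not know whether alternative (2) occurs with more than $36$ pieces, and we do not bound the number of exceptional fibers in a Seifert piece. Finally, our results concern the manifolds rather than the knots. They do not settle the Berge conjecture or its analogue for spherical manifolds proposed in \cite{P1}.

\subsection{Organization}

Section~\ref{sec:back} collects facts about JSJ decompositions and intersection graphs. Section~\ref{sec:asc} contains the counting argument. Section~\ref{sec:tori} turns the resulting faces into new tori, and Section~\ref{sec:proofs} proves the results stated above.

\section{Background}\label{sec:back}

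Let $K$ and $Y$ be as in Theorem~\ref{thm:main}, and put $n=|p|$. Write $Y=M\cup V$, where $M$ is the exterior of $K$ and $V$ is a solid torus with oriented core $K^*$. As $H_1(Y)$ is finite, every torus in $Y$ separates. A torus is \emph{essential} if it is incompressible in $Y$. Since $M$ is hyperbolic, every essential torus meets $K^*$.

\subsection{Counting JSJ pieces}

A \emph{block} is a compact connected codimension zero submanifold of $Y$ whose boundary is a possibly empty union of essential tori. For a block $X$, let $\kappa(X)$ be the least number of Seifert fibered or hyperbolic pieces into which $X$ can be cut by disjoint essential tori. This is the number of JSJ pieces of $X$.

We use two standard facts \cite{JS,Jo}. Disjoint essential tori in a block can be isotoped off its JSJ tori. An essential annulus in a block can be isotoped into a Seifert piece, where it is vertical for some fibration. The first fact and the definition of $\kappa$ give
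\begin{align}
\kappa(X)&\le\kappa(X')&&\text{if }X\subset X',\label{eq:mono}\\
\kappa(X\cup X')&\le\kappa(X)+\kappa(X')&&\text{if $X\cap X'$ is a common boundary torus.}\label{eq:sub}
\end{align}

Kobayashi \cite{Ko} proved that a closed orientable Haken manifold with a Heegaard splitting of genus $h\ge2$ has at most $3h-3$ JSJ pieces; see also \cite{SS}. The same bound holds for blocks. Indeed, fill the boundary along slopes for which hyperbolic pieces stay hyperbolic and Seifert pieces acquire exceptional fibers of order at least three. This preserves the number of pieces and does not increase the genus.

\begin{lemma}\label{lem:fill}
Let $N\subset Y$ be a compact connected submanifold bounded by tori, at least one of them essential. Let $N^+$ be the union of $N$ with the complementary regions whose boundaries are inessential. Then $N^+$ is a block homeomorphic to a Dehn filling of $N$. If $N$ has a Heegaard splitting of genus $h\ge2$, then $\kappa(N^+)\le 3h-3$.
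\end{lemma}

\begin{proof}
Let $T\subset\partial N$ be essential. Any sphere disjoint from $T$ bounds a ball on the side away from $T$. Hence a complementary region with compressible boundary is a solid torus. Add all such regions to $N$ to get $N_0$.

If some component of $\partial N_0$ is still inessential, then $\partial N_0$ has a compressing disk $E\subset N_0$. Let $U$ be the complementary region with $\partial E\subset\partial U$. A regular neighborhood of $U\cup E$ is bounded by a sphere and misses $T$, so it is a ball. Replacing $U$ by a solid torus with longitude $\partial E$ also gives a ball. Thus $N_0\cup U$ is homeomorphic to a Dehn filling of $N_0$. Repeat until all boundary tori are essential. The last assertion follows from Kobayashi's bound.
\end{proof}

\subsection{Edges and faces}

An essential torus $T$ is \emph{minimal} if $t=|T\cap K^*|$ is least in its isotopy class. Fix such a torus. It meets $V$ in meridian disks $d_1,\dots,d_t$, numbered along $K^*$, with indices modulo $t$. The \emph{handle} $H_i$ is the part of $V$ from $d_i$ to $d_{i+1}$. The handles lie alternately on the two sides of $T$, so $t$ is even.

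The surface $T\cap M$ is incompressible in $M$, since a compression would give an isotopic torus meeting $K^*$ fewer times. Let $F\subset M$ be a Seifert surface of genus $g$, oriented so that $\partial F$ runs positively along $K^*$. Isotope $F$ so that $\partial F$ meets each $\partial d_i$ in exactly $n$ points and no circle of $F\cap T$ bounds a disk in $F$.

The $nt/2$ arcs of $F\cap T$ are called \emph{edges}. The components of $F$ cut along $F\cap T$ are called \emph{faces}. A \emph{corner} of a face is an arc in which it meets $\partial F$. Each corner runs along a handle in the positive direction, and every disk face has a corner. We have
\begin{equation}\label{eq:euler}
\sum_f\chi(f)=\chi(F)+\frac{nt}2 .
\end{equation}

An \emph{$i$--edge} is an edge joining $d_i$ to $d_{i+1}$. Two $i$--edges are \emph{equivalent} if the loop they form with $d_i$ and $d_{i+1}$ is null-homotopic in $T$.

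\begin{definition}
A \emph{Scharlemann face} is a disk face all of whose corners lie on one handle $H_i$. We say that $H_i$ \emph{carries} the face. All of its edges are $i$--edges. It is \emph{spiral} if all but one of them are mutually equivalent.
\end{definition}

\begin{lemma}\label{lem:ess}
The edges of a Scharlemann face are not all equivalent. In particular, every disk face has at least two corners.
\end{lemma}

\begin{proof}
A disk face with one corner guides an isotopy of $T$ that lowers $t$ by two. Suppose that $f$ is carried by $H_i$ and has $k\ge2$ edges, all equivalent. Then these edges, together with $d_i$ and $d_{i+1}$, lie in a disk $D\subset T$. A regular neighborhood of $D\cup H_i\cup f$ is a punctured lens space of order $k$. This is impossible, as $Y$ is irreducible and toroidal.
\end{proof}

\section{Ascents and two-cornered faces}\label{sec:asc}

Traverse the boundary of a face $f$ in the direction induced by $F$. Each edge leads from a corner on some $H_i$ to a corner on some $H_j$. We call this a \emph{step} $i\to j$. Its \emph{length} is the residue of $i-j$ in $\{0,1,\dots,t-1\}$. Lengths are even, because $H_i$ and $H_j$ lie on the same side of $T$. Define
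\[
a(f)=\frac1t\,(\text{the sum of the lengths of the steps of }f).
\]
Represent indices by $1,\dots,t$, and call $i\to j$ an \emph{ascent} if $i<j$. Then $a(f)$ is the number of ascents of $f$. By its definition, $a(f)$ does not depend on which disk is named $d_1$.

\begin{lemma}\label{lem:count}
We have
\[
\sum_f\bigl(\chi(f)-a(f)\bigr)=n-(2g-1)>0 .
\]
A Scharlemann face contributes $1$ to this sum, and any other face contributes at most $0$. In particular, a Scharlemann face exists.
\end{lemma}

\begin{proof}
An edge with ends on $d_x$ and $d_y$ gives the step $x-1\to y$ on one side and the step $y-1\to x$ on the other. By parity $x\ne y$, so let $1\le x<y\le t$. The second step is never an ascent. The first is an ascent exactly when $x\neq1$. There are $n$ edges with $x=1$, so $\sum_f a(f)=nt/2-n$. Now use \eqref{eq:euler}. A face contributes positively exactly when it is a disk without ascents, that is, a Scharlemann face.
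\end{proof}

Suppose that $t\ge4$. On the side of $T$ opposite to $H_i$, an $i$--edge gives the step $i-1\to i+1$, of length $t-2$.

\begin{definition}
A face is \emph{two-cornered at $i$} if it is a disk and all of its corners lie on $H_{i-1}$ and $H_{i+1}$. It is a \emph{leaf at $i$} if, in addition, it has exactly one $i$--edge. Let $G_i$ be the closed surface of genus three obtained by tubing $T$ along $H_{i-1}$ and $H_{i+1}$. The boundary of a face that is two-cornered at $i$ is a simple closed curve on $G_i$.
\end{definition}

A disk face $u$ that has a step $i-1\to i+1$ and satisfies $a(u)=1$ is a leaf at $i$. Indeed, its other steps have total length $2$, so exactly one of them changes the handle.

\begin{lemma}\label{lem:nonpar}
Let $u_1$ be a leaf at $i$, with $i$--edge $e$. Let $u_2$ be two-cornered at $i$, with an $i$--edge $e'$ not equivalent to $e$. Then $\partial u_1$ and $\partial u_2$ are not parallel on $G_i$.
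\end{lemma}

\begin{proof}
Suppose that they cobound an annulus $A\subset G_i$. Consider the four circles $\partial d_{i-1},\dots,\partial d_{i+2}$. Each of them meets $\partial u_1$, and each meets a given $\partial u_j$ always with the same sign. Hence they meet $A$ only in spanning arcs, which cut $A$ into rectangles. The rectangle containing $e'$ lies in $T$, and its opposite side is an $i$--edge of $u_1$. That side is $e$, so $e$ and $e'$ are equivalent, a contradiction.
\end{proof}

\begin{prop}\label{prop:tri}
Let $T$ be a minimal essential torus. Its sides can be named $X$ and $W$ so that one of the following holds.
\begin{enumerate}
\item[(A)] $t\le6$, and every handle in $X$ carries a Scharlemann face.
\item[(B)] Two different handles in $X$ carry Scharlemann faces, and some Scharlemann face in $X$ is spiral.
\item[(C)] $t\ge4$, some handle $H_i\subset X$ carries a Scharlemann face, and $W$ contains two faces, two-cornered at $i$, whose boundaries are not parallel on $G_i$.
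\end{enumerate}
\end{prop}

\begin{proof}
Suppose that all three statements fail, for both namings of the sides. A Scharlemann face exists and (A) fails, so $t\ge4$. Give each face $f$ the charge $\chi(f)-a(f)$. We will move charge across edges so that no face is left with positive charge. This contradicts Lemma~\ref{lem:count}.

Let $X$ be a side containing Scharlemann faces, and let $W$ be the other side. For a face $u\subset W$, let $s(u)$ be the number of edges that it shares with Scharlemann faces. If $s(u)>0$, then $u$ is not a Scharlemann face.

If some handle in $X$ carries no Scharlemann face, name one of its ends $d_1$. Then every edge counted by $s(u)$ is an ascent of $u$, so
\begin{equation}\label{eq:strong}
a(u)\ge s(u).
\end{equation}
Otherwise $t\ge8$, since (A) fails, and $a(u)\ge(1-2/t)s(u)$. In both cases,
\begin{equation}\label{eq:weak}
a(u)\ge\tfrac34\,s(u).
\end{equation}

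\smallskip
\noindent\emph{Case 1: every Scharlemann face in $X$, carried by $H_i$ say, has at least two edges that do not lie on leaves at $i$.}

Each Scharlemann face in $X$ sends $1/2$ across each of two such edges. A recipient $u$ gets at most $s(u)/2$, so it suffices to show that
\[
a(u)-\chi(u)\ge s(u)/2 .
\]
If $u$ is not a disk, this follows from \eqref{eq:weak}. Let $u$ be a disk. If $s(u)=1$, then $a(u)\ge2$, because $u$ is not a leaf at the relevant index. If $s(u)$ is $2$ or $3$, then \eqref{eq:weak} gives $a(u)\ge s(u)$, since $a(u)$ is an integer. If $s(u)\ge4$, then $a(u)-1\ge\frac34s(u)-1\ge\frac12s(u)$. The inequality holds in each case.

\smallskip
\noindent\emph{Case 2: some Scharlemann face $f$, carried by $H_i\subset X$, has at most one edge that does not lie on a leaf at $i$.}

By Lemma~\ref{lem:ess}, $f$ has at least two edges, so a leaf at $i$ exists. Let $e$ be its $i$--edge. Since (C) fails, Lemma~\ref{lem:nonpar} shows that every $i$--edge of a face two-cornered at $i$ is equivalent to $e$. Hence $f$ is spiral. Since (B) fails, $H_i$ is the only handle in $X$ that carries a Scharlemann face. As $t\ge4$, we may number the disks as in the proof of \eqref{eq:strong}.

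By Lemma~\ref{lem:ess}, each Scharlemann face in $X$ has an edge not equivalent to $e$. It sends its whole charge across one such edge. A recipient $u$ gets at most $s(u)$ and is not two-cornered at $i$. We claim that $a(u)-\chi(u)\ge s(u)$.

By \eqref{eq:strong}, this can fail only if $u$ is a disk all of whose ascents are $i-1\to i+1$. In that case, some ascent starts at the least index of a corner of $u$, and some ascent ends at the greatest. These indices are therefore $i-1$ and $i+1$. By parity, $u$ is two-cornered at $i$, a contradiction.\smallskip
Apply this procedure to each side that contains Scharlemann faces. A face receives charge only from the opposite side, so all final charges are at most zero.
\end{proof}

\section{Tori with fewer punctures}\label{sec:tori}

Choose $h$ handles on one side of a minimal torus $T$, and $h$ disk faces whose corners lie on these handles. Let $N$ be a regular neighborhood, in that side, of the union of $T$, the handles and the faces. It is obtained from $T\times[0,1]$ by attaching $h$ one-handles and $h$ two-handles, so it has a Heegaard splitting of genus $h+1$. Its \emph{frontier} $\partial N\setminus T$ meets $K^*$ in $t-2h$ points.

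\begin{lemma}\label{lem:frontier}
\begin{enumerate}
\item If the faces are Scharlemann faces carried by distinct handles, the frontier is a torus.
\item If the faces are those of Proposition~\ref{prop:tri}(C), the frontier consists of one or two tori.
\end{enumerate}
\end{lemma}

\begin{proof}
The boundary of a face crosses the meridian of a tube always in the same direction. In (1), the $h$ attaching curves are therefore homologically independent on a surface of genus $h+1$.

In (2), both attaching curves are non-separating on $G_i$. If their union does not separate, the frontier is a torus. Otherwise they cut $G_i$ into two surfaces, each with two boundary circles, whose genera add up to $2$. Neither surface is an annulus, so both have genus one.
\end{proof}

For a Scharlemann face $f$ in a side $X$, write $C_f$ for the neighborhood given by $f$ and its handle. Write $T_f$ for its frontier, and $X_f$ for the closure of $X\setminus C_f$.

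Now suppose that at least two handles in $X$ carry Scharlemann faces. For such a face $f$, carried by $H_i$, take a regular neighborhood in $T$ of $d_i\cup d_{i+1}$ and the edges of $f$. Add all complementary disks, and call the result $A_f$. The graphs coming from different handles in $X$ are disjoint, and each contains an essential loop by Lemma~\ref{lem:ess}. Hence each $A_f$ is an essential annulus in $T$, and annuli coming from different handles are disjoint.

Let $N_f$ be a regular neighborhood of $A_f\cup H_i\cup f$ in $X$. It is a genus two handlebody with a two-handle attached, and $\partial N_f$ is a torus. If $f$ has $k$ edges, then
\begin{equation}\label{eq:torsion}
H_1(N_f,A_f)\cong\Z/k\ne0 .
\end{equation}

\begin{lemma}\label{lem:spiral}
Suppose that Proposition~\ref{prop:tri}(B) holds, and let $f\subset X$ be spiral. Then $C_f$ is Seifert fibered. If $\kappa(X)\ge5$, then $T_f$ is essential and $\kappa(X_f)=\kappa(X)$.
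\end{lemma}

\begin{proof}
The edges of $f$ fall into two equivalence classes. Closing up the core of $H_i$ by an edge of each class gives a free basis $x,y$ of $\pi_1(A_f\cup H_i)$. In this basis $\partial f$ represents the primitive element $x^{k-1}y$, and the core of $A_f$ represents $y^{-1}x$. So $N_f$ is a solid torus around which $A_f$ winds $k$ times. Since $C_f\cong(T\times[0,1])\cup_{A_f}N_f$, it is Seifert fibered, with the core of $A_f$ as a fiber.

Assume that $\kappa(X)\ge5$. If $T_f$ were inessential, Lemma~\ref{lem:fill} would give $\kappa(X)\le3$. So $X_f$ is a block, which we identify with the closure of $X\setminus N_f$.

Let $f'$ be a Scharlemann face carried by another handle in $X$. The closure $B$ of $\partial N_{f'}\setminus A_{f'}$ is an incompressible annulus in $X_f$, whose boundary slope is the fiber slope of $C_f$. By \eqref{eq:torsion}, $B$ is not boundary parallel through $N_{f'}$. If it were boundary parallel on its other side, then $X_f\cong N_{f'}$ would have Heegaard genus at most two, and $\kappa(X)\le3+1$. So $B$ is essential.

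It follows that the JSJ piece of $X_f$ containing $T_f$ has a Seifert fibration that extends over $C_f$. Thus $\kappa(X)\le\kappa(X_f)$, and \eqref{eq:mono} gives equality.
\end{proof}

The last lemma of this section limits the number of twice-punctured tori that lie side by side.

\begin{lemma}\label{lem:four}
There do not exist four disjoint blocks in $Y$, each bounded by a single essential torus that meets $K^*$ twice.
\end{lemma}

\begin{proof}
Suppose that $X_1,\dots,X_4$ are such blocks. Their boundaries are minimal, and we define edges and faces using the union of the four tori. There are $4n$ edges.

The faces in $X_i$ have $n$ corners in all, and each disk among them has at least two. So their Euler characteristics add up to at most $n/2$.

Outside the blocks there are four handles and $4n$ corners. An edge on $\partial X_i$ leads from the handle along which $K^*$ enters $X_i$ to the handle along which it leaves. Hence every disk face outside the blocks has at least four corners, and the outside faces contribute at most $n$. Therefore
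\[
1-2g=\chi(F)\le 4\cdot\frac n2+n-4n=-n,
\]
contrary to $n\ge2g$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Central tori}

Call an essential torus \emph{central} if both of its sides have at least $10$ JSJ pieces.

\begin{prop}\label{prop:central}
If $Y$ contains a central torus, then $\kappa(Y)\le36$.
\end{prop}

\begin{proof}
Choose a central torus $T$ that meets $K^*$ as few times as possible. It is minimal, so Proposition~\ref{prop:tri} applies.

In case (A), build $N$ from all the handles in $X$ and one Scharlemann face on each. Its frontier is a torus disjoint from $K^*$, hence inessential. So $X=N^+$, and Lemma~\ref{lem:fill} with genus at most $4$ gives $\kappa(X)\le9$, a contradiction.

In case (B), Lemma~\ref{lem:spiral} and \eqref{eq:mono} show that $T_f$ is central for a spiral face $f$. It meets $K^*$ in $t-2$ points, again a contradiction.

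So (C) holds. Let $T'$ be any essential torus that is disjoint from $T$ and meets $K^*$ fewer than $t$ times. It is not central. By \eqref{eq:mono}, its side containing $T$ has at least $10$ pieces, so its other side has at most $9$.

Apply this to $T_f$, for a Scharlemann face $f\subset X$. With Lemma~\ref{lem:fill} and \eqref{eq:sub}, we get
\[
\kappa(X)\le 3+9=12 .
\]
Apply it also to the essential tori in the frontier given by Lemma~\ref{lem:frontier}(2). There are at most two, so
\[
\kappa(W)\le 6+9+9=24 .
\]
Hence $\kappa(Y)\le36$.
\end{proof}

\subsection{Manifolds with more than $36$ pieces}

In this subsection, assume that $\kappa(Y)\ge37$. By Proposition~\ref{prop:central} and \eqref{eq:sub}, every essential torus has a \emph{small side} with at most $9$ pieces and a \emph{large side} with at least $28$.

Orient each edge of the JSJ tree towards its large side, and let $Z$ be a piece with no outgoing edge. Call the closures of the components of $Y\setminus Z$ the \emph{branches}. Each branch has at most $9$ pieces, and together they have at least $36$.

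\begin{lemma}\label{lem:Z}
The piece $Z$ is hyperbolic.
\end{lemma}

\begin{proof}
Suppose that $Z$ is Seifert fibered. Adding branches one at a time, divide them into two groups with $s_1$ and $s_2$ pieces in total, where $10\le s_1\le18$ and $s_2\ge18$. Each group contains at least two branches. So some essential vertical torus in $Z$ separates the two groups.

Its sides $Y_1,Y_2$ satisfy $\kappa(Y_j)\le s_j+1$. Since $\kappa(Y)=s_1+s_2+1$, \eqref{eq:sub} gives $\kappa(Y_j)\ge s_j\ge10$. The torus is central, a contradiction.
\end{proof}

Consequently, the small side of any essential torus can be isotoped into a branch. Also, no essential torus is homotopic into two different branches.

\begin{lemma}\label{lem:branch}
Let $B$ be a branch that contains a hyperbolic piece $Z'$. Then some essential torus meets $K^*$ twice and is isotopic into $B$.
\end{lemma}

\begin{proof}
Consider the essential tori whose small sides contain $Z'$, up to isotopy. They are all isotopic into $B$, and $\partial B$ is one of them. Choose one, $T$, that meets $K^*$ as few times as possible. Let $X$ be its small side and $W$ its large side.

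Let $T'\subset W$ be an essential torus with fewer punctures than $T$. Its side containing $X$ is not small, by the choice of $T$. So its other side has at most $9$ pieces. As in Proposition~\ref{prop:central}, a Scharlemann face in $W$ would give $\kappa(W)\le12$. A pair of faces in $W$ as in (C) would give $\kappa(W)\le24$. Both contradict $\kappa(W)\ge28$. Thus (A) or (B) holds for the side $X$.

Note that $X$ is not a Dehn filling of a Seifert fibered space. Such a filling, if irreducible with incompressible boundary, is Seifert fibered, whereas $X$ contains $Z'$.

In case (B), let $f$ be spiral, so that $C_f$ is Seifert fibered. By the previous paragraph and Lemma~\ref{lem:fill}, $T_f$ is essential. Its small side $X_f$ contains $Z'$ up to isotopy, which contradicts the choice of $T$.

So (A) holds. If $t=2$ we are done. Otherwise choose one Scharlemann face $f$ on each handle in $X$. The annuli $A_f$ are disjoint, so each contains exactly two of the disks $d_j$. Hence each torus $\partial N_f$ meets $K^*$ twice, and it suffices to show that one of them is essential.

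Suppose that none is. The torus $\partial N_f$ does not lie in a ball, because it contains the core of $A_f$. So it bounds a solid torus. The complement of $N_f$ contains a parallel copy of $T$, so this solid torus is $N_f$. Let $N$ be the union of a collar of $T$ with all the $N_f$. It is Seifert fibered, and its frontier is a torus disjoint from $K^*$. By Lemma~\ref{lem:fill}, $X$ is a Dehn filling of $N$, a contradiction.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $\kappa(Y)\ge37$. By Lemma~\ref{lem:Z}, it remains to show that at most three branches contain hyperbolic pieces. Suppose that four do. Lemma~\ref{lem:branch} gives essential tori $T_1,\dots,T_4$, isotopic into distinct branches, each meeting $K^*$ twice.

A standard exchange argument makes these tori disjoint without adding punctures. Suppose that $S=T_1\cup\dots\cup T_{j-1}$ is embedded, and that $T_j$ meets $S$ transversely and away from $K^*$.

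If some circle of intersection is null-homotopic, it bounds a disk in each surface. Among all such disks, take an innermost one with the fewest punctures. Use a parallel copy of it to replace the disk with the same boundary in the other surface. This is an isotopy, since $Y$ is irreducible.

If all the circles are essential, then some annulus of $T_j\setminus S$ is parallel into $S$. Otherwise a loop on $T_j$ crossing these annuli could not be homotoped off $S$. Take an innermost region of parallelism. It is bounded by an annulus in each surface, and we push the one with more punctures across it, or either one in case of a tie.

Both moves lower the number of circles and do not increase the number of punctures on any torus. So we may take $T_1,\dots,T_4$ to be disjoint.

By \eqref{eq:mono}, the small sides of two of these tori are nested or disjoint. They are not nested, because no essential torus is homotopic into two branches. So the four small sides are disjoint, contrary to Lemma~\ref{lem:four}.

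Finally, in alternative (2) there are at most $1+3\cdot9=28$ hyperbolic pieces, and the JSJ tree has diameter at most $18$. This gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:definite}]
Let the slope be $p/q$, with $p,q>0$. If $q\ge2$, then $p\ge2(2g-1)\ge2g$ by \cite{OS}. If $q=1$, Greene \cite[Theorem~1.1]{Gr15} proved under the stated hypotheses that $2g-1\le p-\sqrt p-1$. In both cases $p\ge2g$. So $Y$ is irreducible by \cite{GL87,MS}, and Theorem~\ref{thm:main} applies.

The link of a rational surface singularity is a graph manifold and an L-space \cite{Ne}. It bounds its resolution, which is a simply connected negative definite plumbing.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $Y$ be a graph homology sphere with many pieces, such as $1$--surgery on a highly iterated torus knot. Apply Myers's theorem \cite{My} to two arcs in the complement of a ball in $Y$. This gives a genus two handlebody in $Y$ whose exterior $E$ is irreducible, boundary irreducible, atoroidal and anannular. Write the handlebody as $F\times[0,1]$, where $F$ is a once-punctured torus, and let $J=\partial F\times\{1/2\}$.

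The exterior of $J$, cut along $F$, is $E$. So it is irreducible, and $F$ is incompressible in it. It is not Seifert fibered, since $E$ is not a product.

Take an incompressible torus in the exterior of $J$ that meets $F$ minimally. It is cut into annuli, each parallel to an annulus in $\partial E$. By minimality, each of the latter annuli has core $J$. So all circles of intersection are parallel to $\partial F$, and the torus is boundary parallel.

By Thurston's hyperbolization theorem, $J$ is a hyperbolic knot of genus one. Its dual knot in the homology sphere $Y_{-1}(J)$ is hyperbolic of genus one, and yields $Y$ by a surgery of slope $\pm1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARR} R.~Aranda, E.~Ram\'irez-Losada and J.~Rodr\'iguez-Viorato, \emph{A bound on the number of twice-punctured tori in a knot exterior}, arXiv:2304.09312.

\bibitem{P1} W.~Ballinger, C.~Hsu, W.~Mackey, Y.~Ni, T.~Ochse and F.~Vafaee, \emph{The prism manifold realization problem}, Algebr. Geom. Topol. 20 (2020).

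\bibitem{P2} W.~Ballinger, Y.~Ni, T.~Ochse and F.~Vafaee, \emph{The prism manifold realization problem II}, Comm. Anal. Geom. 29 (2021).

\bibitem{P3} W.~Ballinger, Y.~Ni, T.~Ochse and F.~Vafaee, \emph{The prism manifold realization problem III}, Proc. Lond. Math. Soc. 125 (2022).

\bibitem{CG} D.~Calegari and C.~Gordon, \emph{Knots with small rational genus}, Comment. Math. Helv. 88 (2013).

\bibitem{CGLS} M.~Culler, C.~Gordon, J.~Luecke and P.~Shalen, \emph{Dehn surgery on knots}, Ann. of Math. 125 (1987).

\bibitem{DH} A.~Duncan and J.~Howie, \emph{The genus problem for one-relator products of locally indicable groups}, Math. Z. 208 (1991).

\bibitem{ET} M.~Eudave-Mu\~noz and M.~Teragaito, \emph{Hyperbolic knots with a large toroidal surgery}, arXiv:2310.10087.

\bibitem{GT} H.~Goda and M.~Teragaito, \emph{Dehn surgeries on knots which yield lens spaces and genera of knots}, Math. Proc. Cambridge Philos. Soc. 129 (2000).

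\bibitem{GL87} C.~Gordon and J.~Luecke, \emph{Only integral Dehn surgeries can yield reducible manifolds}, Math. Proc. Cambridge Philos. Soc. 102 (1987).

\bibitem{GL04} C.~Gordon and J.~Luecke, \emph{Non-integral toroidal Dehn surgeries}, Comm. Anal. Geom. 12 (2004).

\bibitem{Gr13} J.~Greene, \emph{The lens space realization problem}, Ann. of Math. 177 (2013).

\bibitem{Gr15} J.~Greene, \emph{L-space surgeries, genus bounds, and the cabling conjecture}, J. Differential Geom. 100 (2015).

\bibitem{Gu} L.~Gu, \emph{Integral finite surgeries on knots in $S^3$}, arXiv:1401.6708.

\bibitem{HM} C.~Hayashi and K.~Motegi, \emph{Only single twist on unknots can produce composite knots}, Trans. Amer. Math. Soc. 349 (1997).

\bibitem{Ho} J.~Hoffman, \emph{There are no strict great $x$-cycles after a reducing or $P^2$ surgery on a knot}, J. Knot Theory Ramifications 7 (1998).

\bibitem{JS} W.~Jaco and P.~Shalen, \emph{Seifert fibered spaces in 3-manifolds}, Mem. Amer. Math. Soc. 21 (1979).

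\bibitem{Jo} K.~Johannson, \emph{Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Math. 761, Springer, 1979.

\bibitem{Ko} T.~Kobayashi, \emph{Structures of full Haken manifolds}, Osaka J. Math. 24 (1987).

\bibitem{LOT} S.~Lee, S.~Oh and M.~Teragaito, \emph{Reducing Dehn fillings and small surfaces}, Proc. London Math. Soc. 92 (2006).

\bibitem{MS} D.~Matignon and N.~Sayari, \emph{Longitudinal slope and Dehn fillings}, Hiroshima Math. J. 33 (2003).

\bibitem{My} R.~Myers, \emph{Excellent 1-manifolds in compact 3-manifolds}, Topology Appl. 49 (1993).

\bibitem{Ne} A.~N\'emethi, \emph{On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed 3-manifolds}, Geom. Topol. 9 (2005).

\bibitem{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. 11 (2011).

\bibitem{Sc} M.~Scharlemann, \emph{Producing reducible 3-manifolds by surgery on a knot}, Topology 29 (1990).

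\bibitem{SS} M.~Scharlemann and J.~Schultens, \emph{Comparing Heegaard and JSJ structures of orientable 3-manifolds}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem{Te} M.~Teragaito, \emph{Toroidal Dehn surgery on hyperbolic knots and hitting number}, Topology Appl. 157 (2010).

\bibitem{Ts} Y.~Tsutsumi, \emph{Universal bounds for genus one Seifert surfaces for hyperbolic knots and surgeries with non-trivial JSJT-decompositions}, Interdiscip. Inform. Sci. 9 (2003).

\end{thebibliography}

\end{document}
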